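\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Znw}{\mathcal{Z}^{\mathbf{nw}}}
\newcommand{\Hyp}{\mathbf{Hyp}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eqd}{\stackrel{d}{=}}

\title{KPZ equation tails for general initial data\\ via Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

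\begin{abstract}
We give a short proof of the theorems of Corwin and Ghosal on the one-point tails of the KPZ equation with general initial data. These are a lower tail bound whose exponent crosses over from $3$ to $5/2$, and a two-sided upper tail bound with exponent $3/2$, both uniform in time. The upper tail comes out with the sharp coefficient $4/3$. Jensen's inequality takes the place of the KPZ line ensemble, and the narrow wedge estimates that we need are derived directly from the Airy point process.
\end{abstract}

\section{Introduction}

How much must one know about the spatial structure of the Kardar--Parisi--Zhang (KPZ) equation to control its one-point tails from a general starting profile? Corwin and Ghosal \cite{CG} obtained such control, uniformly in time, by using the KPZ line ensemble to bound the oscillations of the narrow wedge solution. We reprove their two main theorems (Theorems~\ref{LowerThm} and~\ref{UpperThm} below) without bounding any oscillation. The only spatial information that we use is stationarity and the semigroup property.

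The KPZ equation driven by a space-time white noise $\xi$ is
\[
\partial_t\cH=\tfrac12\partial_x^2\cH+\tfrac12(\partial_x\cH)^2+\xi,\qquad \cH(0,\cdot)=\cH_0 .
\]
Its Cole--Hopf solution is $\cH:=\log\cZ$, where $\cZ$ solves the stochastic heat equation (SHE)
\[
\partial_t\cZ=\tfrac12\partial_x^2\cZ+\cZ\xi,\qquad \cZ(0,\cdot)=e^{\cH_0}.
\]
The class of initial data and the scaling are those of \cite{CG}.

\begin{defn}
Let $\nu\in(0,1)$ and $C,\theta,\kappa,M>0$. The class $\Hyp(C,\nu,\theta,\kappa,M)$ consists of the measurable $f:\RR\to\RR\cup\{-\infty\}$ such that
\begin{enumerate}[(1)]
\item $f(y)\le C+2^{-2/3}\nu y^2$ for all $y\in\RR$;
\item $f\ge-\kappa$ on some interval $\cI\subset[-M,M]$ of length $\theta$.
\end{enumerate}
\end{defn}

Given $f$ and $T>0$, start the equation from $\cH_0\big((2T)^{2/3}y\big)=T^{1/3}f(y)$ and set
\begin{equation}\label{eq:h}
h^f_T(0):=\frac{\cH(2T,0)+\frac{T}{12}-\frac23\log(2T)}{T^{1/3}} .
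\end{equation}
We begin with the lower tail.

\begin{thm}\label{LowerThm}
Let $\epsilon\in(0,\frac13)$ and $T_0>0$. There is $s_0=s_0(\epsilon,\theta,\kappa,M,T_0)$ such that, whenever $s\ge s_0$, $T\ge T_0$ and $f\in\Hyp(C,\nu,\theta,\kappa,M)$,
\begin{equation}\label{eq:Lower}
\PP\big(h^f_T(0)\le-s\big)\le e^{-\frac{4(1-\epsilon)}{15\pi}T^{1/3}s^{5/2}}+e^{-\frac{\epsilon}{200}s^3-\epsilon sT^{1/3}}+e^{-\frac{1-\epsilon}{12}s^3}.
\end{equation}
\end{thm}

\begin{rem}
This implies \cite[Theorem~1.2]{CG}, which has $Ks^{3-\delta}$, with $\delta>0$, in place of $\frac{\epsilon}{200}s^3$. The dependence of $s_0$ on $\kappa$ is not displayed there, but it is unavoidable: subtracting a constant from $f$ subtracts it from $h^f_T(0)$.
\end{rem}

For the upper tail we have matching bounds.

\begin{thm}\label{UpperThm}
Let $\epsilon\in(0,1)$ and $T_0>0$. There is $s_0=s_0(\epsilon,C,\nu,\theta,\kappa,M,T_0)$ such that, whenever $s\ge s_0$, $T\ge T_0$ and $f\in\Hyp(C,\nu,\theta,\kappa,M)$,
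\begin{equation}\label{eq:Upper}
e^{-\frac43(1+\epsilon)s^{3/2}}\le\PP\big(h^f_T(0)\ge s\big)\le e^{-\frac43(1-\epsilon)s^{3/2}}.
\end{equation}
\end{thm}

\begin{rem}
In \cite[Theorem~1.4]{CG} this probability is placed between $e^{-c_1s^{3/2}}$ and $e^{-c_2s^{3/2}}$. For $T_0>\pi$, explicit constants are given in three ranges of $s/T^{2/3}$. All of them satisfy $c_1>\frac83$ and $c_2<\frac{\sqrt2}{3}$, so every part of that theorem follows from \eqref{eq:Upper} with $\epsilon=\frac12$. The coefficient $\frac43$ itself is not new; see Section~\ref{sec:previous}.
\end{rem}

\subsection{Proof sketch}\label{sec:sketch}

Let $\Znw$ be the narrow wedge solution, that is, the solution of the SHE started from $\delta_0$. We use the following standard consequences of the linearity of the SHE and the symmetries of white noise.

\begin{prop}\label{SHEProp}
Let $t>0$.
\begin{enumerate}[(a)]
\item $\Znw(t,\cdot)$ is continuous and positive, and $\EE\,\Znw(t,0)=(2\pi t)^{-1/2}$.
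\item The process $x\mapsto e^{x^2/2t}\Znw(t,x)$ is stationary.
\item If $\cH_0$ is independent of the noise, then $\cZ(t,0)\eqd\int\Znw(t,x)e^{\cH_0(x)}dx$.
\item $\Znw(2t,0)\eqd\int\Znw(t,x)\widetilde{\cZ}^{\mathbf{nw}}(t,x)\,dx$, where the tilde denotes an independent copy.
\end{enumerate}
\end{prop}

For (a) see \cite[Theorem~3.1]{AKQ}, for (b) see \cite[Proposition~1.4]{ACQ}, and for (c) see \cite[Lemma~1.18]{CH}. Part (d) is the Chapman--Kolmogorov identity of \cite[Theorem~3.1]{AKQ}, with the noise on $[t,2t]$ reversed in time.

Throughout the paper we write $\tau:=T^{1/3}$, $\tau_0:=T_0^{1/3}$, $b:=2^{-2/3}$, and
\[
\Upsilon_T(y):=\tau^{-1}\Big(\log\Znw\big(2T,(2T)^{2/3}y\big)+\tfrac{T}{12}\Big),\qquad V_T(y):=e^{\tau(\Upsilon_T(y)+by^2)}.
\]
By (b), the process $V_T$ is stationary. Parts (c) and (d) become
\begin{align}
e^{\tau h^f_T(0)}&\eqd\int_\RR V_T(y)\,e^{\tau(f(y)-by^2)}\,dy,\label{eq:conv}\\
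V_{2T}(0)&\eqd(2T)^{2/3}\int_\RR V_T(y)\widetilde V_T(y)\,e^{-2\tau by^2}\,dy.\label{eq:double}
\end{align}
Only the law of $h^f_T(0)$ matters, so we treat \eqref{eq:conv} as an equality. For a probability measure $\mu$ on $\RR$ and a convex $\Phi\ge0$ on $(0,\infty)$, Jensen's inequality and stationarity give
\begin{equation}\label{eq:Jensen}
\EE\,\Phi\Big(\int V_T\,d\mu\Big)\le\EE\,\Phi\big(V_T(0)\big).
\end{equation}
For concave $\Phi\ge 0$ the inequality is reversed.

For the lower tail we take $\Phi(v)=e^{-zv}$. This reduces Theorem~\ref{LowerThm} to a bound on the Laplace transform of $V_T(0)$, which is an expectation over the spectrum of the stochastic Airy operator. Testing that operator against sine waves leaves a Gaussian integral.

For the upper tail we show that $\log\EE e^{\lambda h^f_T(0)}\sim\lambda^3/12$ as $\lambda\to\infty$. By stationarity, changing $f$ within the class changes the left side by only $O(\lambda)$. We may therefore choose $f$, and we choose the parabola that appears in \eqref{eq:double}. Two applications of \eqref{eq:Jensen} with $\Phi(v)=v^p$, where $p=\lambda/\tau$, then place the moment between
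\[
\EE\,V_T(0)^p\qquad\text{and}\qquad \EE\,V_{2T}(0)^p\big/\EE\,V_T(0)^p,
\]
up to negligible factors. Which of these is the upper bound depends on whether $p\ge1$. This does not matter, because $\log\EE\,V_T(0)^p\sim Tp^3/12$ is linear in $T$, so the two agree to leading order.

Beyond Proposition~\ref{SHEProp}, we quote only the one-point law of the narrow wedge solution and two classical facts about the Airy point process. They are stated in Section~\ref{sec:Airy}. No tail or moment estimate for the KPZ equation is assumed.

\subsection{Narrow wedge and Brownian initial data}

The same arguments cover the two cases that \cite{CG} treats separately. Let $h^{\mathrm{Br}}_T(0)$ be defined by \eqref{eq:h} when $\cH_0$ is a standard two-sided Brownian motion, vanishing at $0$ and independent of the noise.

\begin{thm}\label{NWThm}
Let $\epsilon\in(0,\frac13)$ and $T_0>0$. For $s\ge s_0(\epsilon,T_0)$ and $T\ge T_0$, the bounds \eqref{eq:Lower} and \eqref{eq:Upper} hold with $\Upsilon_T(0)$ in place of $h^f_T(0)$.
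\end{thm}

\begin{thm}\label{BrThm}
Let $\epsilon\in(0,\frac13)$ and $T_0>0$. For $s\ge s_0(\epsilon,T_0)$ and $T\ge T_0$, the variable $h^{\mathrm{Br}}_T(0)$ satisfies \eqref{eq:Lower}, and it satisfies \eqref{eq:Upper} with $\frac23$ in place of $\frac43$.
\end{thm}

These statements imply \cite[Theorems~1.11, 1.13 and~1.14]{CG}.

\subsection{Previous work and further directions}\label{sec:previous}

The transfer of tail bounds from the narrow wedge to general data through \eqref{eq:conv} and the Brownian Gibbs property goes back to Corwin and Hammond \cite{CH}. The proof in \cite{CG} follows this route. It also uses the narrow wedge lower tail theorem and the rigidity estimates of \cite{CGlow}, the FKG inequality, and contour integral formulas for the integer moments of the SHE. Of these tools we keep only \eqref{eq:conv}.

The narrow wedge lower tail of \cite{CGlow} was refined by Tsai \cite{Tsai} and Zhong \cite{Zhong} using the stochastic Airy operator, and by Cafasso and Claeys \cite{CC} using Riemann--Hilbert analysis. In particular, \cite{Zhong} replaces $s^{3-\delta}$ by $s^3$ for the narrow wedge. Like these works, we start from the identity of Borodin and Gorin \cite{BG}. Lemma~\ref{TrialLem} combines two earlier ideas. Ram\'irez, Rider and Vir\'ag \cite{RRV} bound the Tracy--Widom lower tail by testing the operator against one deterministic function, and Tsai cuts the half-line into intervals on which the operator is compared with the Laplacian.

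For the upper tail, the closest work is that of Ganguly and Hegde \cite{GH}. They obtain the coefficient $\frac43$ uniformly in time, for the narrow wedge and for general initial data. Their proof uses the KPZ line ensemble together with correlation inequalities of FKG and BK type. The passage from fractional moments to upper tails was used by Das and Tsai \cite{DT} for the narrow wedge, and by Ghosal and Lin \cite{GL} for general data. The latter paper includes the halved coefficient in the Brownian case, and relies on spatial regularity estimates. Both take $T\to\infty$ with $p=\lambda/\tau$ fixed.

The conditional use of Jensen's inequality in Proposition~\ref{ParabolaProp} is familiar for discrete directed polymers; see for example \cite{Junk}. Controlling a point-to-line quantity by a longer point-to-point one is a standard device in last passage percolation \cite{BSS}. Recently, Pu \cite[Proposition~2.2]{Pu} bounded the lower tail for flat data at time $t$ by the narrow wedge lower tail at time $2t$. We are not aware of an earlier use of the two-sided moment comparison described above.

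Unlike \cite{GH}, we do not track the error term in \eqref{eq:Upper}. Like \cite{CG}, we prove no lower bound on the lower tail probability for general data. It would be interesting to know whether a comparison of the present kind can give one.

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:Airy} collects the facts about the Airy point process. Section~\ref{sec:lower} proves all the lower tail bounds. Section~\ref{sec:nw} treats the narrow wedge upper tail, and Section~\ref{sec:upper} passes to general and Brownian data. From now on $\epsilon$, $T_0$ and the parameters of $\Hyp$ are fixed. All $o(\cdot)$ and $O(\cdot)$ terms are uniform in $T\ge T_0$ and in $f\in\Hyp(C,\nu,\theta,\kappa,M)$.

\section{Airy point process}\label{sec:Airy}

The Airy point process $\ba_1>\ba_2>\cdots$ is the determinantal point process on $\RR$ with kernel $K(x,y)=\int_0^\infty\mathrm{Ai}(x+r)\mathrm{Ai}(y+r)\,dr$. The exact formula of \cite{ACQ} can be written in terms of it as follows.

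\begin{prop}[{\cite[Theorem~2.1]{BG}; see also \cite{GS}}]\label{BGProp}
For all $T>0$ and $z\ge0$,
\begin{equation}\label{eq:BG}
\EE\,e^{-zV_T(0)}=\EE\prod_{k\ge1}\frac{1}{1+ze^{\tau\ba_k}} .
\end{equation}
Equivalently, if $\be_1,\be_2,\ldots$ are i.i.d.\ mean one exponential variables independent of $(\ba_k)$, then
\begin{equation}\label{eq:GS}
V_T(0)\eqd\sum_{k\ge1}\be_k\,e^{\tau\ba_k}.
\end{equation}
\end{prop}

The form \eqref{eq:GS} was observed by Gorin and Sodin \cite{GS}. Taking expectations in it with $T=u^3$, and using Proposition~\ref{SHEProp}(a), we get
\begin{equation}\label{eq:R}
R(u):=\EE\sum_{k\ge1}e^{u\ba_k}=\frac{e^{u^3/12}}{\sqrt{4\pi u^3}},\qquad u>0 .
\end{equation}
The kernel $K$ is positive semidefinite, so Hadamard's inequality bounds the correlation function $\det[K(x_i,x_j)]$ by $\prod_iK(x_i,x_i)$. Hence, for $u_1,\ldots,u_\ell>0$,
\begin{equation}\label{eq:Hadamard}
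\EE\sum_{k_1,\ldots,k_\ell\text{ distinct}}\ \prod_{i=1}^{\ell}e^{u_i\ba_{k_i}}\le\prod_{i=1}^{\ell}R(u_i).
\end{equation}

Let $B$ be a standard Brownian motion. The stochastic Airy operator on $L^2[0,\infty)$, at $\beta=2$, is given by the quadratic form
\[
Q(\phi):=\int_0^\infty\big(\phi'(x)^2+x\phi(x)^2\big)dx+\sqrt2\int_0^\infty\phi(x)^2\,dB(x)
\]
on $L^*:=\{\phi:\phi(0)=0,\ \int_0^\infty(\phi'^2+(1+x)\phi^2)\,dx<\infty\}$. The last term of $Q$ is defined pathwise by integration by parts. For deterministic $\phi$ of compact support it is the usual Wiener integral.

\begin{prop}[{\cite[Theorems~1.1 and~1.3, and Section~2]{RRV}}]\label{RRVProp}\leavevmode
\begin{enumerate}[(a)]
\item Almost surely $Q$ is closed, bounded below, and has discrete spectrum. Its eigenvalues, in increasing order, have the joint law of $-\ba_1<-\ba_2<\cdots$.
\item The Tracy--Widom variable $\ba_1$ satisfies $\PP(\ba_1\ge s)=e^{-(\frac43+o(1))s^{3/2}}$ as $s\to\infty$.
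\end{enumerate}
\end{prop}

We realize the $-\ba_k$ as these eigenvalues. Let $\phi_1,\ldots,\phi_n\in L^*$ be orthonormal in $L^2$. By the min-max principle, the $k$-th eigenvalue of $Q$ restricted to their span is at least $-\ba_k$. Taking the trace gives Ky Fan's inequality
\begin{equation}\label{eq:KyFan}
\sum_{k=1}^n\ba_k\ge-\sum_{k=1}^nQ(\phi_k).
\end{equation}

\section{Lower tail under general initial data}\label{sec:lower}

Write $\mathcal B(s,T)$ for the right side of \eqref{eq:Lower}. All our lower tail bounds come from the following estimate, which is proved in Section~\ref{sec:Laplace}.

\begin{prop}\label{LaplaceProp}
Let $N=N(s)\le s$ be integers with $N/s\to1$ as $s\to\infty$. Then
\[
\EE\exp\big(-e^{\tau N}V_T(0)\big)=o\big(\mathcal B(s,T)\big)\qquad\text{as }s\to\infty .
\]
\end{prop}

\subsection{Proof of Theorem~\ref{LowerThm}}

Let $\overline V:=\theta^{-1}\int_{\cI}V_T(y)\,dy$ and $D:=\kappa+M^2+\tau_0^{-1}|\log\theta|$. Restricting the integral in \eqref{eq:conv} to $\cI$ gives $e^{\tau h^f_T(0)}\ge e^{-\tau D}\,\overline V$. Put $N:=\lfloor s-D\rfloor$. By Markov's inequality and \eqref{eq:Jensen},
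\begin{equation}\label{eq:reduce}
\PP\big(h^f_T(0)\le-s\big)\le\PP\big(e^{\tau N}\overline V\le1\big)\le e\,\EE\exp\big(-e^{\tau N}\overline V\big)\le e\,\EE\exp\big(-e^{\tau N}V_T(0)\big).
\end{equation}
Proposition~\ref{LaplaceProp} finishes the proof. \qed

\begin{proof}[Proof of the lower tail bounds in Theorems~\ref{NWThm} and~\ref{BrThm}]
For $\Upsilon_T(0)$, use \eqref{eq:reduce} with $\overline V=V_T(0)$ and $D=0$. For Brownian data, $f$ is a two-sided Brownian motion independent of $V_T$, with $\operatorname{Var}f(y)=|y|/b$. By the reflection principle, $f\ge-1$ on $[0,s^{-4}]$ outside an event of probability at most $2e^{-bs^4/2}=o(\mathcal B(s,T))$. Conditionally on such an $f$, \eqref{eq:reduce} holds with $\kappa=M=1$ and $\theta=s^{-4}$. Then $D=O(\log s)$, so Proposition~\ref{LaplaceProp} still applies.
\end{proof}

\subsection{Proof of Proposition~\ref{LaplaceProp}}\label{sec:Laplace}

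Let $G:=-\log\EE\exp\big(-e^{\tau N}V_T(0)\big)$.

\begin{lemma}\label{TrialLem}
For any $w\in(0,\tau]$ and any integers $n_0,\ldots,n_{N-1}\ge0$,
\[
G\ge\sum_{u=0}^{N-1}G_u,\qquad\text{where}\quad G_u:=w\sum_{m=1}^{n_u}(u-\pi^2m^2)-w^2\Big(n_u^2+\frac{n_u}{2}\Big).
\]
\end{lemma}

\begin{proof}
The $n:=\sum_un_u$ functions
\[
\phi_{u,m}(x):=\sqrt2\,\sin(\pi mx)\,\mathbf 1_{[N-u-1,\,N-u]}(x),\qquad 0\le u<N,\quad 1\le m\le n_u,
\]
are orthonormal and lie in $L^*$. They satisfy $\int(\phi_{u,m}')^2=\pi^2m^2$ and $\int x\phi_{u,m}^2\le N-u$. With $\rho:=\sum_{u,m}\phi_{u,m}^2$, inequality \eqref{eq:KyFan} gives
\[
\sum_{k=1}^n(\ba_k+N)\ge\sum_{u,m}(u-\pi^2m^2)-\sqrt2\int\rho\,dB .
\]
Take $z=e^{\tau N}$ in \eqref{eq:BG} and drop the factors with $k>n$. Since $1+e^{\tau x}\ge e^{wx}$ for every real $x$,
\[
e^{-G}\le\EE\exp\Big(-w\sum_{k=1}^n(\ba_k+N)\Big)\le\exp\Big(-w\sum_{u,m}(u-\pi^2m^2)+w^2\int\rho^2dx\Big).
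\]
On $[N-u-1,N-u]$ we have $\rho(x)=n_u-\sum_{m=1}^{n_u}\cos(2\pi mx)$. The integral of $\rho^2$ over this interval is therefore $n_u^2+n_u/2$.
\end{proof}

It remains to choose $w$ and the $n_u$. Let $\eta:=\epsilon/10$.

\smallskip
\noindent\emph{Case 1: $\tau\ge\sqrt s/\eta$.} Take $w=\sqrt s/\eta$ and $n_u=\lfloor u/(2w)\rfloor$. Then $0\le\frac u2-wn_u\le w$, $wn_u\le\frac s2$ and $n_u\le\frac12\eta\sqrt s$. Hence
\[
G_u\ge\frac{u^2}{4}-\Big(\frac u2-wn_u\Big)^2-\pi^2wn_u^3-\frac{w^2n_u}{2}\ge\frac{u^2}{4}-w^2-\frac{\pi^2\eta^2}{8}s^2-\frac{ws}{4}.
\]
Summing over $u$ gives $G\ge\big(\frac1{12}-\frac{\pi^2\eta^2}{8}-o(1)\big)s^3$. As $\frac{\pi^2\eta^2}{8}<\frac{\epsilon}{12}$, we see that $e^{-G}$ is $o(1)$ times the third term of $\mathcal B(s,T)$.

\smallskip
\noindent\emph{Case 2: $\tau<\sqrt s/\eta$.} Take $w=\min\{\tau,\eta\sqrt s\}$ and $n_u=\lfloor\sqrt u/\pi\rfloor$. Then $n_u^2+\frac12n_u\le\frac32n_u^2\le u$ and
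\[
\sum_{m=1}^{n_u}(u-\pi^2m^2)\ge\int_1^\infty(u-\pi^2x^2)_+\,dx\ge\frac{2}{3\pi}u^{3/2}-u .
\]
Therefore
\[
G\ge w\sum_{u=0}^{N-1}\Big(\frac{2}{3\pi}u^{3/2}-u-wu\Big)\ge\Big(\frac{4}{15\pi}-\frac\eta2-o(1)\Big)ws^{5/2}.
\]
If $w=\tau$, then $e^{-G}$ is $o(1)$ times the first term of $\mathcal B(s,T)$, because $\frac\eta2<\frac{4\epsilon}{15\pi}$ and $\tau\ge\tau_0$. If $w=\eta\sqrt s$, then $G\ge\frac{\epsilon}{150}s^3$ for large $s$, because $\frac{4}{15\pi}-\frac\eta2>\frac{4}{15\pi}-\frac1{60}>\frac1{15}$. Since $\epsilon s\tau\le10s^{3/2}$, it follows that $e^{-G}$ is $o(1)$ times the second term. \qed

\section{Upper tail under narrow wedge initial data}\label{sec:nw}

This section contains a moment estimate and a one-sided G\"artner--Ellis lemma. Both are used again in Section~\ref{sec:upper}.

\begin{prop}\label{NWMomProp}
As $\lambda\to\infty$, we have $\log\EE e^{\lambda\Upsilon_T(0)}=\frac{1}{12}\lambda^3+o(\lambda^3)$.
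\end{prop}

\begin{lemma}\label{TiltLem}
Let $\alpha>0$. Suppose that $\log\EE e^{\lambda Y}=\frac{\alpha}{3}\lambda^3+o(\lambda^3)$ as $\lambda\to\infty$, uniformly over a family of random variables $Y$. Then, uniformly over the family,
\[
\log\PP(Y\ge s)=-\Big(\frac{2}{3\sqrt\alpha}+o(1)\Big)s^{3/2}\qquad\text{as }s\to\infty .
\]
\end{lemma}

With $\alpha=\frac14$, these two statements give the upper tail bounds in Theorem~\ref{NWThm}.

\subsection{Proof of Proposition~\ref{NWMomProp}}

Let $\lambda\ge1$ and $p:=\lambda/\tau$, so that $e^{\lambda\Upsilon_T(0)}=V_T(0)^p$. For the lower bound, keep only the first term in \eqref{eq:GS}. By Proposition~\ref{RRVProp}(b),
\[
\EE\,V_T(0)^p\ge e^{\lambda^3/4}\,\PP(\be_1\ge1)\,\PP(\ba_1\ge\lambda^2/4)=e^{\lambda^3/12+o(\lambda^3)}.
\]

For the upper bound, let $n:=\lceil p\rceil$. The function $x\mapsto x^{p/n}$ is subadditive, so
\[
\Big(\sum_k\be_ke^{\tau\ba_k}\Big)^p\le\Big(\sum_k\be_k^{p/n}e^{\lambda\ba_k/n}\Big)^n=\sum_{k_1,\ldots,k_n}\ \prod_{i=1}^n\be_{k_i}^{p/n}e^{\lambda\ba_{k_i}/n}.
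\]
By H\"older's inequality, $\EE\prod_i\be_{k_i}^{p/n}\le\EE\,\be_1^p\le(n!)^{p/n}\le n^n$. Group the tuples $(k_1,\ldots,k_n)$ by the partition $\mathcal P$ of $\{1,\ldots,n\}$ that records which entries coincide. Then \eqref{eq:Hadamard} gives
\[
\EE\,V_T(0)^p\le n^n\sum_{\mathcal P}\prod_{J\in\mathcal P}R(u_J),\qquad u_J:=\lambda|J|/n .
\]
Each $u_J$ is at least $1/n$, and $\sum_Ju_J^3\le(\sum_Ju_J)^3=\lambda^3$. By \eqref{eq:R}, each product is thus at most $n^{3n/2}e^{\lambda^3/12}$. There are at most $n^n$ partitions, so $\EE\,V_T(0)^p\le n^{7n/2}e^{\lambda^3/12}$. Finally, $n\le1+\lambda/\tau_0$ gives $n\log n=o(\lambda^3)$. \qed

\subsection{Proof of Lemma~\ref{TiltLem}}

Let $\psi(x):=\alpha x^3/3$ and $r:=\sqrt{s/\alpha}$, so that $s=\psi'(r)$. The claim is that $\log\PP(Y\ge s)=-\frac23\alpha r^3+o(r^3)$. The upper bound is Markov's inequality, $\PP(Y\ge s)\le e^{-rs}\,\EE e^{rY}$.

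For the lower bound, fix $\delta>0$ and put $\lambda:=(1+\delta)r$, $r':=(1+2\delta)r$ and $s':=\psi'(r')$. Considering in turn $Y<s$, $Y>s'$ and $s\le Y\le s'$, we find
\[
e^{\lambda Y}\le e^{rY+(\lambda-r)s}+e^{r'Y+(\lambda-r')s'}+e^{\lambda s'}\mathbf 1\{Y\ge s\}.
\]
Take expectations. The left side becomes $e^{\psi(\lambda)+o(r^3)}$. Up to $o(r^3)$, the logarithms of the first two terms on the right become the values at $\lambda$ of the tangent lines to $\psi$ at $r$ and at $r'$. Since $\psi''\ge2\alpha r$ on $[r,r']$, both values are at most $\psi(\lambda)-\alpha\delta^2r^3$. These two terms are therefore negligible, and
\[
\log\PP(Y\ge s)\ge\psi(\lambda)-\lambda s'+o(r^3)=\Big(\tfrac13(1+\delta)^3-(1+\delta)(1+2\delta)^2+o(1)\Big)\alpha r^3 .
\]
Let $s\to\infty$ and then $\delta\to0$. \qed

\section{Upper tail under general initial data}\label{sec:upper}

\subsection{Proof of Theorem~\ref{UpperThm}}

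We need two propositions. The first computes the moments for one particular profile.

\begin{prop}\label{ParabolaProp}
Let $f_*(y):=-by^2$. As $\lambda\to\infty$, we have $\log\EE e^{\lambda h^{f_*}_T(0)}=\frac1{12}\lambda^3+o(\lambda^3)$.
\end{prop}

The second separates the profile from the noise. For an interval $I$, let $U(I):=\tau^{-1}\log\int_IV_T(y)\,dy$. For $j\in\ZZ$, let $I_j:=[j\theta,(j+1)\theta]$.

\begin{prop}\label{SplitProp}
Let $f$ be deterministic, or continuous and independent of $V_T$, and let $g(y):=f(y)-by^2$. There is $D_1=D_1(T_0)$ such that, for all $\lambda>0$ and every interval $I$ of length $\theta$,
\begin{equation}\label{eq:split}
\EE e^{\lambda U(I_0)}\cdot\EE e^{\lambda\inf_Ig}\ \le\ \EE e^{\lambda h^f_T(0)}\ \le\ \EE e^{\lambda U(I_0)}\cdot\sum_{j\in\ZZ}e^{\lambda(D_1+|j|)}\,\EE e^{\lambda\sup_{I_j}g}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{UpperThm}]
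Let $f\in\Hyp(C,\nu,\theta,\kappa,M)$. Then $\inf_{\cI}g\ge-\kappa-M^2$. Also $g(y)\le C-(1-\nu)by^2$, so $\sup_{I_j}g\le D_2-2|j|$ for some $D_2=D_2(C,\nu,\theta)$. For $\lambda\ge1$, \eqref{eq:split} therefore gives
\begin{equation}\label{eq:same}
\log\EE e^{\lambda h^f_T(0)}=\log\EE e^{\lambda U(I_0)}+O(\lambda).
\end{equation}
The same holds for $f_*$, which belongs to $\Hyp(C,\nu,\theta,\theta^2,\theta)$. By Proposition~\ref{ParabolaProp},
\begin{equation}\label{eq:U}
\log\EE e^{\lambda U(I_0)}=\tfrac1{12}\lambda^3+o(\lambda^3).
\end{equation}
Insert this in \eqref{eq:same} and apply Lemma~\ref{TiltLem} with $\alpha=\frac14$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{ParabolaProp}}

Let $p:=\lambda/\tau$, $m_T:=\EE\,V_T(0)^p$ and $m_{2T}:=\EE\,V_{2T}(0)^p$. Set
\[
W:=e^{\tau h^{f_*}_T(0)}=\int_\RR V_T(y)e^{-2\tau by^2}dy,\qquad c_T:=\int_\RR e^{-2\tau by^2}dy=\sqrt\pi\,(2T)^{-1/6}.
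\]
We must estimate $\EE W^p$. Suppose first that $p\ge1$. Applying \eqref{eq:Jensen} to the measure $c_T^{-1}e^{-2\tau by^2}dy$ gives
\begin{equation}\label{eq:first}
\EE W^p\le c_T^p\,m_T .
\end{equation}
Next, \eqref{eq:double} says that $V_{2T}(0)\eqd(2T)^{2/3}\,W\int\widetilde V_T\,d\mu$, where $\mu(dy):=W^{-1}V_T(y)e^{-2\tau by^2}dy$ is a probability measure determined by $V_T$. Conditioning on $V_T$ and applying \eqref{eq:Jensen} to $\widetilde V_T$ gives
\begin{equation}\label{eq:second}
m_{2T}\le(2T)^{2p/3}\,m_T\,\EE W^p .
\end{equation}
If $p<1$, then $v\mapsto v^p$ is concave, and both \eqref{eq:first} and \eqref{eq:second} are reversed. In either case,
\[
\EE W^p\quad\text{lies between}\quad c_T^p\,m_T\quad\text{and}\quad(2T)^{-2p/3}\,\frac{m_{2T}}{m_T}.
\]
The factors $c_T^p$ and $(2T)^{-2p/3}$ are $e^{O(\lambda)}$, because $T^{-1/3}(1+|\log T|)$ is bounded for $T\ge T_0$. Moreover $m_T=\EE e^{\lambda\Upsilon_T(0)}$ and $m_{2T}=\EE e^{2^{1/3}\lambda\Upsilon_{2T}(0)}$. Proposition~\ref{NWMomProp} gives
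\[
\log m_T=\tfrac1{12}\lambda^3+o(\lambda^3),\qquad\log m_{2T}=\tfrac2{12}\lambda^3+o(\lambda^3).
\]
Both bounds on $\EE W^p$ are therefore $e^{\lambda^3/12+o(\lambda^3)}$. \qed

\subsubsection{Proof of Proposition~\ref{SplitProp}}

By stationarity, $U(I)$ and all the $U(I_j)$ have the law of $U(I_0)$, and they are independent of $g$. Restricting the integral in \eqref{eq:conv} to $I$ gives $h^f_T(0)\ge U(I)+\inf_Ig$. This proves the first inequality.

For the second, let $S_j:=U(I_j)+\sup_{I_j}g+|j|$ and $D_1:=\tau_0^{-1}\log\sum_je^{-\tau_0|j|}$. Splitting the integral in \eqref{eq:conv} over the $I_j$, and using $\tau\ge\tau_0$, we get
\[
e^{\tau h^f_T(0)}\le\sum_je^{\tau S_j}e^{-\tau|j|}\le e^{\tau(D_1+\sup_jS_j)}.
\]
Hence $e^{\lambda h^f_T(0)}\le e^{\lambda D_1}\sum_je^{\lambda S_j}$. Now take expectations. \qed

\subsection{Proof of the upper tail bounds in Theorem~\ref{BrThm}}

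We use \eqref{eq:split} with $\theta=1$ and $\lambda\ge1$. Recall that $f$ is now a Brownian motion with $\operatorname{Var}f(y)=|y|/b$, and note that $b^3=\frac14$. For $j\ge0$,
\[
\log\EE e^{\lambda g(j)}=\frac{\lambda^2j}{2b}-\lambda bj^2=\frac{\lambda^3}{4}-\lambda b(j-j_*)^2,\qquad j_*:=\frac{\lambda}{4b^2}.
\]
The variable $\omega_j:=\sup_{I_j}|f-f(j)|$ is independent of $f(j)$. Its law does not depend on $j$ and has Gaussian tails, so $\EE e^{\pm\lambda\omega_j}=e^{O(\lambda^2)}$. On $I_j$ we have
\[
g(j)-\omega_j-b(2j+1)\le g\le g(j)+\omega_j .
\]
Taking $I=I_{\lfloor j_*\rfloor}$ gives $\EE e^{\lambda\inf_Ig}\ge e^{\lambda^3/4-O(\lambda^2)}$. By the symmetry $y\mapsto-y$, the sum in \eqref{eq:split} is at most
\[
e^{\lambda^3/4+O(\lambda^2)}\sum_{j\ge0}e^{\lambda j-\lambda b(j-j_*)^2}=e^{\lambda^3/4+O(\lambda^2)}.
\]
Together with \eqref{eq:U}, this shows that $\log\EE e^{\lambda h^{\mathrm{Br}}_T(0)}=\frac13\lambda^3+o(\lambda^3)$. Lemma~\ref{TiltLem} with $\alpha=1$ completes the proof. \qed

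\end{document}
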